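\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sysrad}{sysrad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{W^{l^\infty}_{n-1}}

\begin{document}

\title{Random weights and upper bounds for $l^\infty$-widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a width-volume inequality of Avvakumov and Nabutovsky. We show that every closed submanifold $M^n\subset\R^N$ has a continuous map to an $(n-1)$-dimensional polyhedron that moves each point by at most $\pi\sqrt n\,\vol(M^n)^{1/n}$ in the $l^\infty$-metric, up to an arbitrarily small error. The map is given by a formula involving an explicit partition of unity and random weights. One change of variables shows that it is well defined with positive probability. No foams, kinematic inequalities or induction on the dimension are needed. We also shorten the proof of the dimension-free bound for hypersurfaces.
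\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Throughout, $M^n\subset\R^N$ is a closed $C^1$-smooth submanifold of dimension $n\geq1$, and $\vol$ stands for Euclidean volume.

\begin{definition*}
The \emph{$l^\infty$-width} $\W(M^n)$ is the infimum of the numbers $w$ for which some continuous map $\phi$ from $M^n$ to a polyhedron $K\subset\R^N$ of dimension at most $n-1$ satisfies $\Vert\phi(x)-x\Vert_{l^\infty}\leq w$ for all $x\in M^n$.
\end{definition*}

Our main purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{main}
For every closed manifold $M^n\subset\R^N$,
$$\W(M^n)\leq\pi\sqrt n\ \vol(M^n)^{\frac1n}.$$
\end{theorem}

This inequality is due to S.~Avvakumov and A.~Nabutovsky \cite[Theorem 1.1]{AN}. In place of $\pi\sqrt n$ their proof gives
$$2\pi\,(n!)^{\frac1{2n}}=\tfrac{2\pi}{\sqrt e}\,(1+o(1))\sqrt n.$$
Since $n!>(n/e)^n$ and $\sqrt e<2$, Theorem \ref{main} implies their estimate for every $n$.

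They also proved, by a separate argument, a bound for hypersurfaces with the factor $3^{1/n}$ \cite[Theorem 1.2]{AN}. We shorten the main estimate in that argument, and the factor disappears.

\begin{theorem}\label{hyper}
For every closed hypersurface $M^n\subset\R^{n+1}$,
$$\W(M^n)\leq\vol(M^n)^{\frac1n}.$$
\end{theorem}

\subsection{Earlier width-volume inequalities.}

Widths of this kind were studied by M.~Gromov in \cite[Appendix 1]{G}. The deformation of Federer and Fleming \cite{FF}, applied to a cubic grid, bounds $\W(M^n)$ by a multiple of $\vol(M^n)^{1/n}$, but the factor depends on $N$. Gromov conjectured a bound depending only on $n$ for the closely related Urysohn width of a Riemannian manifold. L.~Guth proved it \cite{Gu}, P.~Papasoglu found a shorter proof \cite{P}, and Nabutovsky used Papasoglu's method to make the factor linear in $n$ \cite{N}. Estimates in terms of Hausdorff content or covering numbers can be found in \cite{N} and \cite{HOST}. As far as we know, the two related arguments in \cite[Section 3]{AN} are the only earlier proofs of a bound of order $\sqrt n$ for $\W(M^n)/\vol(M^n)^{1/n}$.

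\subsection{Essential manifolds and systolic radii.}

\begin{definition*}
A connected closed manifold $M^n$ is \emph{essential} if no continuous map from $M^n$ to a polyhedron of dimension less than $n$ induces an isomorphism of fundamental groups. Its \emph{systolic radius} $\sysrad_{l^N_\infty}(M^n)$ is the infimum of those $r$ for which some non-contractible loop of $M^n$ fits in an axis-parallel cube with side $2r$.
\end{definition*}

As in \cite[Theorem 1.5]{AN}, the width bounds have a systolic consequence.

\begin{theorem}\label{sys}
If $M^n\subset\R^N$ is essential, then $\sysrad_{l^N_\infty}(M^n)\leq\pi\sqrt n\,\vol(M^n)^{1/n}$. If moreover $N=n+1$, then $\sysrad_{l^N_\infty}(M^n)\leq\vol(M^n)^{1/n}$.
\end{theorem}

\subsection{Ideas of the proofs of Theorems \ref{main} and \ref{hyper}}

The proof of Theorem \ref{main} in \cite{AN} starts from the periodic foams of small area found in \cite{KORW} and \cite{AK}. It establishes kinematic inequalities for the isometry group of $l^N_\infty$, and uses them to position $n$ copies of the foam, one after another, so that their intersection avoids $M^n$. The manifold is then mapped to a nerve.

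We work with functions instead of hypersurfaces. Take a partition of unity $\{p_i\}$ on $M^n$, divide each $p_i$ by an independent exponential random variable $a_i$, and at each point look for the largest ratio $p_i/a_i$. If there is never a tie among $n+1$ indices, the $n$ largest ratios define a map to an $(n-1)$-dimensional polyhedron. The weights that produce such a tie can be parametrized explicitly, and their probability is at most $\int_{M^n}(\sum_i|\nabla p_i|)^n$ (Lemma \ref{weights}). For a product partition of unity on $\R^N$, the sum $\sum_i|\nabla p_i|$ along $M^n$ is at most $\pi\sqrt n$, because variances of independent variables add (Lemma \ref{partition}). These two lemmas are the whole proof.

Several ingredients are borrowed. Selecting the largest ratio $p_i/a_i$ is known in combinatorial optimization as geometric rounding \cite{GHYZ}, or rounding by exponential clocks \cite{BNS}; see also \cite{KT}. There one bounds the probability that two points select different indices, which is essentially the case $n=1$ of Lemma \ref{weights}. Geometrically, the lemma is the Federer--Fleming choice of a random centre, made in a simplex instead of a cube. An integral of the same type bounds the simplicial volume in Gromov's smoothing inequality \cite[Section 2.4]{G0}. The product of squared cosines in Lemma \ref{partition} is the density behind the foams of \cite{KORW} and \cite{AK}, and the variance computation is a form of theirs. What we add is the estimate for $(n+1)$-fold ties, which lets one use this density without building a foam.

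For Theorem \ref{hyper} we keep the plan of \cite[Section 4]{AN}, which uses the isoperimetric inequality in a cube to find a curved copy of the dual $1$-skeleton in the complement of $M^n$. A direct count of lines replaces their Lemma 4.1.

\section{Proof of Theorem \ref{sys}}

The deduction from Theorems \ref{main} and \ref{hyper} is the one in \cite[Section 2]{AN}, and it is not used later. It rests on \cite[Lemma A.1]{ABHK}: in every open cover of an essential manifold $M^n$ of multiplicity at most $n$, some set contains a loop that is not contractible in $M^n$.

Let $r>\W(M^n)$, and choose $\phi:M^n\to K$ with $\dim K\leq n-1$ and $\sup_x\Vert\phi(x)-x\Vert_{l^\infty}<r$. The polyhedron $K$ has arbitrarily fine open covers of multiplicity at most $n$. If such a cover is fine enough, the preimage of each of its sets lies in an axis-parallel cube with side $2r$. One of these preimages contains a non-contractible loop. Hence $\sysrad_{l^N_\infty}(M^n)\leq\W(M^n)$. \qed

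\section{Proof of Theorem \ref{main}}

In this section $\nabla$ is the gradient along $M^n$, and $|\cdot|$ is the Euclidean norm. We use the change of variables inequality, a consequence of the area formula \cite[3.2.5]{F}: if $F$ is a $C^1$ map from a $k$-dimensional Riemannian manifold to $\R^k$, $X$ is a $\sigma$-compact subset of its domain, and $f\geq0$ is continuous, then
\begin{equation}\label{area}
\int_{F(X)}f\ \leq\ \int_X(f\circ F)\,|\det dF|.
\end{equation}

\subsection{Random weights.}

\begin{lemma}\label{weights}
Let $p_1,\ldots,p_k$, $k>n$, be non-negative $C^1$ functions on $M^n$ with sum $1$. Suppose that
$$\int_{M^n}\Big(\sum_i|\nabla p_i|\Big)^n<1.$$
Then there are $a_1,\ldots,a_k>0$ such that, for every $x\in M^n$, at most $n$ indices attain $\max_i p_i(x)/a_i$.
\end{lemma}

\begin{proof}
Choose $a\in(0,\infty)^k$ at random with density $e^{-(a_1+\cdots+a_k)}$. For a set $I$ of $n+1$ indices, let $B_I$ be the event that at some $x\in M^n$ all indices in $I$ attain the maximum. The maximum is positive; call it $1/t$. Then $a\in B_I$ means that
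\begin{equation}\label{param}
a_i=t\,p_i(x)\quad(i\in I),\qquad a_j=t\,p_j(x)+s_j\quad(j\notin I)
\end{equation}
for some $x\in M^n$, $t>0$ and $s_j\geq0$.

Regard \eqref{param} as a map $F:(t,x,s)\mapsto a$. Its domain has dimension $1+n+(k-n-1)=k$. In an orthonormal basis of $T_xM^n$, its differential is block triangular. One diagonal block is the identity, and the other has rows $(p_i,\,t\nabla p_i)$, $i\in I$. Expanding along the first column and bounding each minor by the product of the lengths of its rows, we get
$$|\det dF|\leq t^n\sum_{i\in I}p_i\prod_{j\in I\setminus\{i\}}|\nabla p_j|.$$
Since $\sum_ip_i=1$, the density at $F(t,x,s)$ equals $e^{-t}\prod_{j\notin I}e^{-s_j}$. Apply \eqref{area}. Each integral over $s_j$ is $1$, and $\int_0^\infty t^ne^{-t}\,dt=n!$, so
$$\mathbb P(B_I)\leq n!\int_{M^n}\sum_{i\in I}p_i\prod_{j\in I\setminus\{i\}}|\nabla p_j|.$$

Now sum over $I$. For each set $J$ of $n$ indices, the product $\prod_{j\in J}|\nabla p_j|$ appears with the coefficient $\sum_{i\notin J}p_i\leq1$. Therefore
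$$\sum_I\mathbb P(B_I)\leq\int_{M^n}n!\sum_{J}\prod_{j\in J}|\nabla p_j|\leq\int_{M^n}\Big(\sum_j|\nabla p_j|\Big)^n<1,$$
and some $a$ lies in none of the $B_I$.
\end{proof}

\subsection{A partition of unity with small gradients.}

Let $h(t)=\cos^2(\pi t/2)$ for $|t|\leq1$, and $h(t)=0$ otherwise. This is a $C^1$ function, and
\begin{equation}\label{h}
\sum_{m\in\Z}h(t-m)=1,\qquad\sum_{m\in\Z}h'(t-m)=0,\qquad(h')^2=\pi^2h(1-h).
\end{equation}
For $z\in\Z^N$ put
$$p_z(x)=\prod_{l=1}^Nh(x_l-z_l).$$
Then $\sum_zp_z=1$, and $p_z(x)>0$ only if $\Vert x-z\Vert_{l^\infty}<1$.

\begin{lemma}\label{partition}
At every point of $M^n$ we have $\sum_z|\nabla p_z|\leq\pi\sqrt n$.
\end{lemma}

\begin{proof}
Fix $x\in M^n$ and choose $z\in\Z^N$ at random with probability $p_z(x)$. The coordinates of $z$ are independent, and hence so are the variables $\xi_l=h'(x_l-z_l)/h(x_l-z_l)$. By \eqref{h},
$$\E\,\xi_l=\sum_mh'(x_l-m)=0,\qquad\E\,\xi_l^2=\pi^2\sum_m\big(1-h(x_l-m)\big)\leq\pi^2,$$
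where $m$ runs over the one or two integers with $h(x_l-m)>0$. Thus the vector $\xi=(\xi_1,\ldots,\xi_N)$ satisfies $\E\langle\xi,v\rangle^2\leq\pi^2$ for every unit vector $v\in\R^N$.

The gradient of $p_z$ in $\R^N$ at $x$ equals $p_z(x)\,\xi$ if $p_z(x)>0$, and vanishes otherwise. So, for an orthonormal basis $v_1,\ldots,v_n$ of $T_xM^n$,
\[
\sum_z|\nabla p_z(x)|=\E\Big(\sum_{j=1}^n\langle\xi,v_j\rangle^2\Big)^{\frac12}\leq\Big(\sum_{j=1}^n\E\langle\xi,v_j\rangle^2\Big)^{\frac12}\leq\pi\sqrt n.\qedhere
\]
\end{proof}

\subsection{The map and proof of Theorem \ref{main}.}

By scaling, it is enough to show that $(\pi\sqrt n)^n\vol(M^n)<1$ implies $\W(M^n)\leq1$.

Let $Z\subset\Z^N$ be a finite set with more than $n$ elements that includes every $z$ for which $p_z$ is not identically zero on $M^n$. By Lemma \ref{partition}, the functions $p_z$, $z\in Z$, satisfy the hypothesis of Lemma \ref{weights}. Let $a_z$ be the resulting weights. Let $\mu(x)$ be the $(n+1)$st largest of the numbers $p_z(x)/a_z$, counted with repetitions. The function $\mu$ is continuous and non-negative. Define
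$$q_z(x)=\max\Big\{\frac{p_z(x)}{a_z}-\mu(x),\ 0\Big\},\qquad\phi(x)=\frac{\sum_zq_z(x)\,z}{\sum_zq_z(x)}.$$

By the choice of the weights, the largest ratio exceeds $\mu(x)$. So the denominator is positive, and $\phi$ is continuous on $M^n$. At most $n$ of the numbers $q_z(x)$ are non-zero. So $\phi$ takes values in the union of the convex hulls of the $n$-element subsets of $Z$, which is a polyhedron of dimension at most $n-1$. Finally, $q_z(x)>0$ implies $p_z(x)>0$, and hence $\Vert z-x\Vert_{l^\infty}<1$. By convexity, $\Vert\phi(x)-x\Vert_{l^\infty}<1$. \qed

\medskip
\noindent{\bf Remark 1.} Smoothness of $M^n$ was needed only to have tangent spaces and \eqref{area}. The proof therefore applies also to compact Lipschitz submanifolds and to compact $n$-dimensional polyhedra with $C^1$ faces.

\medskip
\noindent{\bf Remark 2.} The Cauchy--Binet formula, used as in \cite[Lemma 3.3]{AN}, improves the constant. Fix $x$, and let $A$ be the matrix with rows $\sqrt{p_z}\,(1,\langle\xi,v_1\rangle,\ldots,\langle\xi,v_n\rangle)$, $z\in Z$, where the row is zero if $p_z(x)=0$. Let $A_I$ consist of the rows indexed by $I$. In the proof of Lemma \ref{weights} we have $|\det dF|=t^nD_I$ with $D_I=|\det A_I|\prod_{z\in I}\sqrt{p_z}$. By the proof of Lemma \ref{partition}, the diagonal entries of $A^TA$ are at most $1,\pi^2,\ldots,\pi^2$. Hence
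$$\Big(\sum_ID_I\Big)^2\leq\det(A^TA)\sum_I\prod_{z\in I}p_z\leq\frac{\pi^{2n}}{(n+1)!}.$$
Since $\sum_I\mathbb P(B_I)\leq n!\int_{M^n}\sum_ID_I$, the same construction gives
$$\W(M^n)\leq\pi\Big(\frac{n!}{n+1}\Big)^{\frac1{2n}}\vol(M^n)^{\frac1n}=\frac{\pi}{\sqrt e}\,(1+o(1))\sqrt n\ \vol(M^n)^{\frac1n}.$$
Asymptotically this is half the constant stated in \cite{AN}. That factor $2$ can also be saved in their proof, by placing the vertices of the nerve at centres of cubes.

\section{Proof of Theorem \ref{hyper}}

Let $N=n+1$. By scaling, we may assume that $\vol(M^n)<1$ and prove that $\W(M^n)\leq1$. Below, $Q$ denotes a closed cube of the integer lattice, $Q^\circ$ its interior, and $F$ a facet of such a cube.

Let $\nu$ be a unit normal of $M^n$, and let $P_l$ be the projection along the $l$th coordinate axis. Almost every line parallel to this axis meets the closed hypersurface $M^n$ an even number of times. By the area formula,
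\begin{equation}\label{shadow}
\vol P_l(M^n)\leq\tfrac12\int_{M^n}|\nu_l|\leq\tfrac12\vol(M^n).
\end{equation}
We also use Hadwiger's isoperimetric inequality (\cite{H}; see also the appendix of \cite{ABBF}): a subset of $Q^\circ$ of volume $v$ has perimeter at least $4v(1-v)$ in $Q^\circ$.

\begin{lemma}\label{lines}
One can choose a component $U_Q$ of $Q^\circ\setminus M^n$ for every $Q$, and a point $c_F\notin M^n$ in the relative interior of every $F$, so that whenever $F\subset Q$, the open segment crossing $Q$ from $c_F$ perpendicularly to $F$ lies in $U_Q$.
\end{lemma}

\begin{proof}
Let $v_j$ be the volumes of the components of $Q^\circ\setminus M^n$, so that $\sum_jv_j=1$, and let $U_Q$ be a largest component. Each point of $M^n\cap Q^\circ$ lies on the boundary of at most two components. Hence
$$2\vol(M^n\cap Q^\circ)\geq\sum_j4v_j(1-v_j)\geq4\big(1-\vol(U_Q)\big).$$
Let $F$ be the common facet of $Q$ and $Q'$, and consider the lines perpendicular to $F$ through its points. Those that miss $U_Q$ have measure at most $1-\vol(U_Q)\leq\frac12\vol(M^n\cap Q^\circ)$, and similarly for $Q'$. Those that meet $M^n$ have measure at most $\frac12\vol(M^n)$ by \eqref{shadow}. The total is at most $\vol(M^n)<1$. So some line avoids $M^n$ and meets both $U_Q$ and $U_{Q'}$. Let $c_F$ be its intersection with $F$.
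\end{proof}

To prove the theorem it suffices to find interior points $c_F$ of the facets, points $o_Q\in Q^\circ$, and homeomorphisms $g_Q$ of $Q$ fixing $\partial Q$ pointwise, such that $g_Q(M^n\cap Q)$ avoids the segments $[o_Q,c_F]$, $F\subset Q$. Indeed, apply $g_Q$, then project radially from $o_Q$ to $\partial Q$, and then project in each facet from $c_F$ to $\partial F$. This maps $M^n$ continuously to the $(n-1)$-skeleton of the lattice, and no point leaves its cube.

Suppose first that $N\leq3$. By \eqref{shadow}, $\sum_l\vol P_l(M^n)\leq\frac{\sqrt N}2\vol(M^n)<1$. So for some $o\in(0,1)^N$ all axis-parallel lines through the points of $o+\Z^N$ avoid $M^n$. Take these points as the $o_Q$, take the intersections of the lines with the facets as the $c_F$, and let each $g_Q$ be the identity.

Now suppose that $N\geq4$, and take $U_Q$ and $c_F$ from Lemma \ref{lines}. Join a point $o_Q\in U_Q$ to each $c_F$, $F\subset Q$, by a polygonal path in $U_Q\cup\{c_F\}$. Perturb the vertices lying in $Q^\circ$ so that every set of at most five vertices, of which at most two are among the $c_F$, is affinely independent. The paths then form an embedded tree disjoint from $M^n$.

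If $u,v,w$ are consecutive vertices of one path, the triangle $uvw$ meets the other edges and $\partial Q$ at most in $u$ and $w$. So a homeomorphism supported in a thin bipyramid around this triangle, with apexes $u$ and $w$, carries $[u,v]\cup[v,w]$ to $[u,w]$ and fixes the other edges and $\partial Q$. This removes the vertex $v$ and preserves the general position of the remaining vertices. After finitely many such moves the tree becomes $\bigcup_F[o_Q,c_F]$. The composition of the moves is the required $g_Q$. \qed

\end{document}
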